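\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed,enumitem,hyperref}
\usepackage[margin=0.9in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{setup}{Setup}

\newcommand{\R}{\mathbf{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lo}{L^{\circ}}

\title{A Subcubic Bound on the Encoding Complexity of Network Coding\\ via Zigzag Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
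\maketitle

\begin{abstract}
In a multicast network, coding is needed only where paths to different sinks merge. Langberg, Sprintson and Bruck proved in 2006 that $h^3k^2$ encoding nodes suffice to send $h$ packets to $k$ sinks of an acyclic network. Whether the cubic dependence on $h$ is necessary has remained open, even for two sinks. We show that it is not: there is an absolute constant $c>0$ such that $O(h^{3-c}k^2)$ encoding nodes suffice. The same bound holds for the least number of mergings among $k$ systems of at most $h$ disjoint paths with arbitrary sources and sinks. We draw the union of two path systems in $\R^3$ so that it is covered by three families of monotone zigzags. Nearly cubic examples would yield a limit in which three curves meet whenever their projections allow it. We prove that no such limit exists. The argument uses compactness and gives no numerical value for $c$.
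\end{abstract}

\section{Introduction}

The basic theorem of network coding says that a source can send $h$ packets simultaneously to $k$ sinks as soon as each sink can be reached by $h$ link-disjoint paths \cite{ACLY,LYC,KM}. Most nodes of the network only copy what they receive. Packets have to be combined only where paths to different sinks enter a common link from different directions. Nodes that combine packets are more expensive than nodes that forward them, and the least number of such nodes is called the \emph{encoding complexity} of the network.

It is not obvious that this number can be bounded independently of the size of the network. Tavory, Feder and Ron \cite{TFR} conjectured such a bound for mergings in acyclic networks. Fragouli and Soljanin \cite{FS} showed that $k-1$ encoding nodes suffice when $h=2$. For general $h$, Langberg, Sprintson and Bruck \cite{LSB} proved the upper bound $h^3k^2$ and gave acyclic networks that need $\Omega(h^2k)$ encoding nodes.

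A related line of work treats the question as one about Menger's theorem. Han \cite{Han} studied the worst-case minimum number $\mathcal M(h_1,\dots,h_k)$ of mergings among $k$ systems of disjoint paths, and its single-source version $\mathcal M^*$. Xu, Shang and Han \cite{XSH} sharpened the bounds and found exact values in several cases, such as $\mathcal M^*(4,4)=9$. Song et al.\ \cite{SCFY} considered two multicast sessions, and Anderson et al.\ \cite{And} gave an integer program that minimizes the number of coding points in a given network. To our knowledge, every general upper bound so far is cubic in $h$, already for $k=2$.

The cubic bound has a short explanation. Each merging lies on a path of the first system, on a path of the second, and on one of $O(h)$ alternating paths, and these three paths determine it. This resembles the fact that among three permutations of $N$ symbols, two have a common subsequence of length at least $N^{1/3}$. That fact is tight \cite{BBH}. The additional property that we exploit is that the paths of the three families travel in pairs: every edge belongs to two of them.

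\paragraph{Contributions.}
We settle whether the exponent $3$ is optimal, with a negative answer. Throughout, $c>0$ is an absolute constant.
\begin{enumerate}
\item We prove that a \emph{zigzag diagram} with $n$ zigzags has $O(n^{3-c})$ nodes (Theorem~\ref{thm:diagram}).
\item We deduce that $k$ systems of at most $h$ link-disjoint paths in an acyclic network can be rerouted so that they merge $O(h^{3-c}k^2)$ times (Theorem~\ref{thm:merge}). In particular, $\mathcal M(h,h)$ and $\mathcal M^*(h,h)$ are $O(h^{3-c})$.
\item We deduce that the encoding complexity of acyclic multicast is $O(h^{3-c}k^2)$ (Corollary~\ref{cor:code}).
\end{enumerate}
We do not determine the optimal exponent. The overall plan, saving a small power over a product bound by examining an extremal counterexample, is in the spirit of the work of Gowers and Long on increasing sequences of triples \cite{GL}.

\section{Preliminaries}

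In \S\ref{sec:merge} we state the problem. In \S\ref{sec:diagram} we introduce zigzag diagrams, and in \S\ref{sec:box} we count the zigzags that meet a box. The letter $C$ denotes absolute constants that may change from line to line.

\subsection{Mergings and encoding nodes}\label{sec:merge}

A \textbf{network} is a finite acyclic directed multigraph. Its edges are called \textbf{links}, and each link carries one symbol. A \textbf{path system} of size $h$ is a set of $h$ link-disjoint directed paths with a common source and a common sink. A collection of path systems \textbf{merges} at a link $e$ if two of the paths contain $e$ and reach it through different links. In a network code, an \textbf{encoding node} is a node other than the source with an outgoing link in use that does not simply copy one of the incoming links.

\begin{problem}\label{prob}
Are there networks with two path systems of size $h$ in which every choice of the two systems merges at $h^{3-o(1)}$ links?
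\end{problem}

\subsection{Zigzag diagrams}\label{sec:diagram}

\begin{definition}\label{def:diagram}
A \textbf{zigzag diagram} consists of finitely many \textbf{nodes} in $\R^3$ and directed \textbf{edges} colored $1$, $2$ or $3$. Each edge is a segment joining two nodes or a ray with a node as its endpoint. We require the following.
\begin{enumerate}[label=(\roman*),itemsep=0em]
\item Each node has exactly one edge of each color. These three edges all point toward it or all point away from it.
\item Along an edge of color $i$, the coordinate $x_i$ strictly increases and the other two strictly decrease.
\item Edges meet only at common nodes, and no axis-parallel line meets the diagram in more than two points.
\end{enumerate}
A \textbf{zigzag of type $i$} is a connected component of the union of the edges whose color is not $i$.
\end{definition}

Let $\{i,j,l\}=\{1,2,3\}$. A zigzag of type $i$ can be traversed so that edges of color $j$ are followed forward and edges of color $l$ backward. Then $x_j$ strictly increases and $x_l$ strictly decreases. We call these its \textbf{monotone coordinates}. So a zigzag is a path with a ray at each end, and its projection to the $(x_j,x_l)$-plane is the graph of a decreasing homeomorphism of $\R$. The preimage of this graph in $\R^3$ is the \textbf{cylinder} of the zigzag. An edge of color $i$ lies on one zigzag of type $j$ and one of type $l$.

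A \textbf{triple} $(\alpha,\beta,\gamma)$ consists of zigzags of types $1$, $2$ and $3$. Their cylinders have equations $x_2=f(x_3)$, $x_1=g(x_3)$ and $x_2=g'(x_1)$. Since $f$ decreases and $g'\circ g$ increases, the cylinders have exactly one common point, the \textbf{crossing point} of the triple. This point need not lie on any of the three zigzags.

\begin{remark}
Each node is the crossing point of the three zigzags through it, so there are at most as many nodes as triples. This is the cubic bound of \cite{LSB,Han,XSH}. In the diagrams of \S\ref{sec:apps}, the zigzags of type $3$ correspond to the AA-sequences of \cite{XSH}.
\end{remark}

\subsection{Boxes}\label{sec:box}

A \textbf{box} is a product of three bounded intervals, each open, closed or half-open. For a box $R$, let $N(R)$ be the number of nodes in $R$, and let $n_i(R)$ be the number of zigzags of type $i$ that meet $R$. Put
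\[
n(R)=n_1(R)+n_2(R)+n_3(R),\qquad \kappa(R)=\min_i n_i(R),\qquad \sigma(R)=\big(n(R)\,\kappa(R)\big)^{7/5}.
\]
A triple is \textbf{live} in $R$ if its three zigzags meet $R$ and its crossing point lies in $R$. Let $m(R)$ be the number of live triples. Then $N(R)\le m(R)\le n(R)^3$. If $R$ is partitioned into boxes $R_a$, then
\[
\sum_a N(R_a)=N(R),\qquad \sum_a m(R_a)\le m(R).
\]
A closed box with nonempty interior is \textbf{generic} if the planes of its faces contain no crossing point. Any nonempty box can be replaced by a generic box that meets the same zigzags and contains the same crossing points: shrink it slightly to a compact box, and then enlarge that box slightly.

\begin{lemma}\label{lem:flux}
Let $R$ be a box and $\{i,j,l\}=\{1,2,3\}$.
\begin{enumerate}[label=(\roman*),itemsep=0em]
\item A plane $x_i=s$ contains at most $n_j(R)+n_l(R)$ points of the diagram in $R$, and the crossing points of at most $2n(R)^2$ live triples.
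\item $n_i(R)\le 6\,(n_j(R)+n_l(R))$.
\item If a closed box $R$ is partitioned into a $K\times K\times K$ grid of boxes $R_a$, then $\sum_a n(R_a)\le CK\,n(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every edge lies on a zigzag of type $j$ or $l$, and such a zigzag meets the plane once. Two cylinders of different types have one common point in the plane, and at most two cylinders of the third type pass through that point.

(ii) We may assume that $R$ is generic and $i=1$. A zigzag that meets $R$ meets its boundary. So it suffices to show that each face has at most $n_2+n_3$ points on zigzags of type $1$. For the faces normal to $x_1$ this is (i). On a face normal to $x_2$, let $e_b$ be the number of points on edges of color $b$. Zigzags of type $3$ are monotone in $x_2$, so $e_1+e_2\le n_3$. A zigzag of type $2$ crosses the plane of the face alternately by edges of colors $1$ and $3$. It is monotone in $x_1$ and $x_3$, so its crossings inside the face are consecutive. Hence $e_3\le e_1+n_2$, and $e_2+e_3\le n_2+n_3$. The faces normal to $x_3$ are treated in the same way.

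(iii) A zigzag that meets $R_a$ meets its boundary. By (i), the $3(K+1)$ grid planes contain at most $3(K+1)n(R)$ points of the diagram in $R$. Each such point lies on at most three zigzags and in the closures of at most eight cells.
\end{proof}

\section{Passing to a limit via extremal boxes}

In \S\ref{sec:unbal} we show that a box in which one type of zigzag is rare can be cut profitably. In \S\ref{sec:ext} we select extremal boxes. In \S\ref{sec:limit} we describe their limit.

\subsection{Cutting unbalanced boxes}\label{sec:unbal}

\begin{lemma}\label{lem:unbal}
There is $\eps_0\in(0,1)$ such that every closed box $R$ with $1\le\kappa(R)\le\eps_0n(R)$ has a finite partition into boxes $R_a$ with $\sum_a\sigma(R_a)\le\sigma(R)/2$.
\end{lemma}

\begin{proof}
Write $n=n(R)$, and assume that $\kappa:=\kappa(R)$ equals $n_1(R)$. Let $r\ge2$ and $d$ be integers to be chosen.

The zigzags of type $1$ that meet $R$ project to $\kappa$ graphs $x_3=f(x_2)$. Sort these functions pointwise, and keep those whose rank is a multiple of $\lfloor\kappa/r\rfloor+1$. This gives decreasing homeomorphisms $f_1\le\dots\le f_{r'}$ with $r'<r$. Put $f_0=-\infty$ and $f_{r'+1}=+\infty$. Call a sub-box of $R$ \emph{light} if its projection lies strictly between the graphs of some $f_i$ and $f_{i+1}$. A decreasing graph misses a rectangle if it passes below the lower left corner or above the upper right corner. Hence a light box meets at most $\kappa/r$ zigzags of type $1$.

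For $1\le i\le r'$, let $F_i(s)$ be the number of zigzags of type $3$ that meet
\[
T_i(s)=R\cap\{x_2\le s,\ x_3\ge f_i(s)\}.
\]
This function is nondecreasing and right-continuous. For an interval $J=[s,s')$ put
\[
\Delta_i(J)=F_i(s'-)-F_i(s),\qquad B_i(J)=R\cap\{x_2\in J,\ x_3\in f_i(J)\}.
\]
At most $\Delta_i(J)$ zigzags of type $3$ meet $B_i(J)$ but not $T_i(s)$. Suppose that a zigzag of type $3$ meets both. As $x_2$ increases along it, $x_3$ decreases only on edges of color $2$. So either it meets the line $x_2=s$, $x_3=f_i(s)$, or it meets the plane $x_3=f_i(s)$ inside $R$ at a point of an edge of color $2$. Such a point lies on a zigzag of type $1$, and each of those meets the plane once. Thus $n_3(B_i(J))\le\Delta_i(J)+\kappa+2$. By Lemma~\ref{lem:flux}(ii),
\begin{equation}\label{eq:B}
n(B_i(J))\le C\,(\Delta_i(J)+\kappa).
\end{equation}

Start with a half-open interval $J_0$ containing the second side of $R$, and split repeatedly at a median of $\sum_iF_i$. We obtain nested partitions $\cJ_0,\dots,\cJ_d$ of $J_0$. Each interval has at most two children, and $\Delta_i(J)\le rn2^{-j}$ for $J\in\cJ_j$. Since $\sum_{J\in\cJ_j}\Delta_i(J)\le n$, inequality \eqref{eq:B} gives
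\begin{equation}\label{eq:level}
\sum_{J\in\cJ_j}n(B_i(J))^{7/5}\le C\big(n^{7/5}\min(1,r2^{-j})^{2/5}+2^j\kappa^{7/5}\big).
\end{equation}

Let $B(J)=\bigcup_iB_i(J)$, and put $B_0(J)=B_{r'+1}(J)=\emptyset$. Both endpoints of $f_i(J)$ are nondecreasing in $i$. Therefore $R$ is partitioned as follows.
\begin{itemize}[itemsep=0em]
\item $R\setminus B(J_0)$ consists of at most $r$ light boxes.
\item Let $J$ be a child of $J'$. The part of $B(J')\setminus B(J)$ with $x_2\in J$ consists of at most two light boxes between each $f_i$ and $f_{i+1}$. One lies in $B_i(J')$ and the other in $B_{i+1}(J')$.
\item For $J\in\cJ_d$, the set $B(J)$ consists of the boxes $B_i(J)\setminus B_{i-1}(J)$.
\end{itemize}
Summing \eqref{eq:level} over $i$ and $j$, we get
\[
\sum_a\frac{\sigma(R_a)}{\sigma(R)}\le C\Big(r^{-2/5}\log r+r\,(r2^{-d})^{2/5}+r2^d\eps_0^{7/5}\Big).
\]
Choose $r$ large, then $d$ large, and then $\eps_0$ small.
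\end{proof}

\subsection{Extremal boxes}\label{sec:ext}

For $0<\theta<1$ define
\[
M(R)=\min\big\{m(R),\ \eps_0^{-8/5}\,n(R)^{7/5}\kappa(R)^{8/5}\big\},\qquad \Phi_\theta(R)=M(R)^{1-\theta}\sigma(R)^\theta .
\]
Note that $\Phi_\theta(R)\le n(R)^{3-\theta/5}$, and that $\Phi_\theta(R)\ge1$ if $N(R)>0$.

\begin{definition}
A generic box is \textbf{$\theta$-extremal} if it maximizes $N/\Phi_\theta$ among all boxes that contain a node of the diagram.
\end{definition}

The ratio takes finitely many values, so every nonempty diagram has a $\theta$-extremal box $R$. Since $N$ is additive, every finite partition of $R$ into boxes satisfies
\begin{equation}\label{eq:ext}
\Phi_\theta(R)\le\sum_a\Phi_\theta(R_a)\le\Big(\sum_aM(R_a)\Big)^{1-\theta}\Big(\sum_a\sigma(R_a)\Big)^{\theta}.
\end{equation}
The second step is H\"older's inequality.

\begin{proposition}\label{prop:bal}
A $\theta$-extremal box satisfies $\kappa(R)>\eps_0n(R)$, and hence $M(R)=m(R)$.
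\end{proposition}

\begin{proof}
Otherwise take the partition of Lemma~\ref{lem:unbal}. The second term in the definition of $M$ is a constant times $\sigma\kappa^{1/5}$, and $\kappa(R_a)\le\kappa(R)$. So $\sum_aM(R_a)\le M(R)$, which contradicts \eqref{eq:ext}.
\end{proof}

Let $R$ be generic. The \textbf{trace} of a zigzag that meets $R$ is obtained by keeping the subpath on which both monotone coordinates lie in the corresponding sides of $R$, and truncating the third coordinate to its side. A \textbf{slab} of width $\eta$ is a set $\{x_j\in J\}$ with $J$ an interval of length $\eta$. Lengths of curves are measured in the $\ell^1$ norm.

\begin{lemma}\label{lem:coord}
Let $R$ be generic, with $n=n(R)$ and $m=m(R)>0$. After applying an increasing homeomorphism to each axis, we have $R=[0,1]^3$ and the following.
\begin{enumerate}[label=(\roman*),itemsep=0em]
\item The traces have total length at most $Cn$. Their total length in a slab of width $\eta$ with $J\subseteq(0,1)$ is at most $C\eta n$.
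\item At most $C\eta m+4n^2$ live triples have their crossing point in a given slab of width $\eta$. At most $C\eta m$ have it within distance $\eta$ of the boundary of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_1,I_2,I_3$ be the open sides of $R$, regarded as disjoint. On each $I_i$, let $\rho_0$ be the sum of two probability measures. The first is uniform. The second is the distribution of the $i$th coordinate of the crossing point of a random live triple, with each atom spread uniformly over a tiny interval centered at it.

For $s\in I_i$, the traces meet the plane $x_i=s$ at most $2n$ times in total, by Lemma~\ref{lem:flux}(i). For each such point $p$ and each $j\ne i$ with $p_j\in I_j$, put mass $1/(8n)$ at $p_j$. This defines a kernel $T$ of total mass at most $1/2$. It sends atomless measures to atomless measures, because edges are strictly monotone in every coordinate.

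The measure $\rho=\sum_{l\ge0}T^l\rho_0$ is atomless and has full support. It satisfies $2\le\rho(I_i)\le12$ and $T\rho\le\rho$. Take its three normalized distribution functions as the new coordinates. The inequality $T\rho\le\rho$ bounds the variation of $x_i$ in a slab normal to $x_j$ when $i\ne j$. The bound of $2n$ points per plane covers the case $i=j$ and the total length. Finally, (ii) follows from $\rho\ge\rho_0$ and Lemma~\ref{lem:flux}(i).
\end{proof}

After this change the edges are monotone arcs rather than segments, which affects none of the counts.

\begin{proposition}\label{prop:dense}
There are $\delta,\theta_0>0$ such that every $\theta$-extremal box with $\theta<\theta_0$ satisfies $m(R)\ge\delta\,n(R)^3$.
\end{proposition}

\begin{proof}
Use the coordinates of Lemma~\ref{lem:coord}. Let $K$ be a large constant, put $\eps=K^{-1/14}$, and suppose that $m\le(n/K)^3$. Cut $R$ into $K^3$ equal cells. Call a cell \emph{inner} if it lies in $[\eps,1-\eps]^3$.

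Fix an inner cell $R_a$. Call a zigzag \emph{exceptional} if its trace has length at least $\eps$ in one of the three closed slabs of width $1/K$ that contain $R_a$. There are at most $Cn/(\eps K)$ exceptional zigzags.

Let $\alpha,\beta,\gamma$ be non-exceptional zigzags that meet $R_a$, with crossing point $X$. We claim that $X\in R$. Suppose, for instance, that $X_1>1$; the other cases are symmetric. By the monotonicity of $\beta$ and $\gamma$, both $X_3$ and $X_2$ lie below the upper ends of the corresponding sides of $R_a$. By the monotonicity of $\alpha$, they do not both lie below the lower ends. If $X_3$ lies in the closed third side, then $\beta$ stays in that slab from $R_a$ to the plane $x_1=1$, so $\beta$ is exceptional. If $X_2$ lies in the closed second side, then $\gamma$ is exceptional. This proves the claim.

All these triples are therefore live in $R$, and so
\[
\kappa(R_a)\le m^{1/3}+Cn/(\eps K)\le CnK^{-13/14}.
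\]
By Lemma~\ref{lem:flux}(iii) and Proposition~\ref{prop:bal}, the sum of $\sigma(R_a)/\sigma(R)$ is at most $s_1=CK^{-3/10}$ over the inner cells, and at most $s_2=CK$ over the others. Let $\lambda m$ be the sum of $m(R_a)$ over the cells that are not inner. Then $\lambda\le C\eps$ by Lemma~\ref{lem:coord}(ii). Apply H\"older's inequality separately to the two groups of cells in \eqref{eq:ext}. This gives
\[
1\le g(\theta):=(1-\lambda)^{1-\theta}s_1^\theta+\lambda^{1-\theta}s_2^\theta .
\]
We have $g(0)=1$, and $g'(0)\le(1-\lambda)\log s_1+\lambda\log s_2+\log2\le-1$ once $K$ is large. For this $K$, the second derivative $g''$ is bounded on $[0,1/2]$, uniformly in $\lambda$. So $g(\theta)<1$ for all small $\theta>0$, a contradiction. Take $\delta=K^{-3}$.
\end{proof}

\subsection{Concurrent systems}\label{sec:limit}

Let $\Omega=(0,1)^3$. A \textbf{curve of type} $1$, $2$ or $3$ is a continuous map $[0,1]\to[0,1]^3$ along which, respectively,
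\[
x_2\text{ rises and }x_3\text{ falls},\qquad x_1\text{ rises and }x_3\text{ falls},\qquad x_1\text{ rises and }x_2\text{ falls},
\]
all in the weak sense. We also require that it starts where the rising coordinate is $0$ or the falling one is $1$, and ends where the rising coordinate is $1$ or the falling one is $0$. Traces are such curves. Cylinders are defined as before.

A curve is \textbf{flat} at a level $s\in(0,1)$ of one of its monotone coordinates if it has more than one point at that level. Each curve has only countably many flat levels.

Let $\fa,\fb,\fc$ be finite measures on the curves of types $1,2,3$. We denote such curves by $\alpha,\beta,\gamma$. For pairs and triples, ``almost every'' refers to the product measure. The \textbf{$\fa$-flux} of a point $p$ is the $\fa$-measure of the set of curves through $p$, and similarly for $\fb$ and $\fc$.

\begin{definition}\label{def:system}
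The measures $\fa,\fb,\fc$ form a \textbf{concurrent system} if length is integrable for each of them and the following hold.
\begin{enumerate}[label=(S\arabic*),itemsep=0em]
\item For each fixed level, almost no curve is flat at that level.
\item For almost every triple, the three cylinders have at most one common point in $\Omega$. If this point $X=X(\alpha,\beta,\gamma)$ exists, it lies on all three curves and all three of its fluxes are zero. It exists for a set of triples of positive measure.
\item No point of $\Omega$ has exactly one positive flux.
\item For every smooth $1$-form $\omega$ with compact support in $\Omega$,
\[
\int\!\!\int_\alpha\omega\,d\fa+\int\!\!\int_\gamma\omega\,d\fc=\int\!\!\int_\beta\omega\,d\fb .
\]
\item In every open subset of $\Omega$, the $\fa$-integral of the negative variation of $x_1$ is at most the $\fc$-integral of the variation of $x_1$. The same holds with $\fb$ and $x_2$ in place of $\fa$ and $x_1$.
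\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:limit}
Suppose that, for every $\theta\in(0,1)$, the ratio $N(R)/\Phi_\theta(R)$ is unbounded over all diagrams and all boxes containing a node. Then a concurrent system exists.
\end{proposition}

\begin{proof}
Choose a sequence of $\theta$-extremal boxes with $\theta\to0$ and $N/\Phi_\theta\to\infty$. Then $n\to\infty$. Use the coordinates of Lemma~\ref{lem:coord}, and give each trace mass $1/n$. To each triple of zigzags that meet the box, attach its crossing point $X$, truncated coordinatewise to $[0,1]^3$. A triple is live exactly when $X\in\Omega$.

By Appendix~\ref{app}, we may pass to a subsequence along which the three measures converge weakly to measures $\fa,\fb,\fc$ with integrable length. We may also assume that the measures on quadruples $(\alpha,\beta,\gamma,X)$ converge. Their limit projects to $\fa\times\fb\times\fc$. Let $\mu$ be the limiting distribution of $X$, restricted to $\Omega$. By Proposition~\ref{prop:dense} and Lemma~\ref{lem:coord}(ii), $\mu$ has positive mass, and it gives a slab of width $\eta$ mass at most $C\eta$.

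Property (S1) follows from Lemma~\ref{lem:coord}(i) and the lower semicontinuity of length. Property (S3) follows from Lemma~\ref{lem:flux}(ii), applied to boxes that shrink to a point. Before the limit, (S4) holds because the two zigzags through each edge cancel. Also, $x_1$ decreases along a trace of type $1$ only on edges of color $2$, and $x_2$ decreases along a trace of type $2$ only on edges of color $1$. These edges lie on zigzags of type $3$, which gives (S5) before the limit. Both properties pass to the limit by Appendix~\ref{app}. It remains to prove (S2).

\emph{The point $X$ lies on the curves.} Fix a finite partition of the cube into boxes $R_a$. Since $\sigma(R_a)\le\sigma(R)$ and $\theta\to0$, inequality \eqref{eq:ext} gives
\begin{equation}\label{eq:noloss}
\sum_aM(R_a)\ge(1-o(1))\,m(R).
\end{equation}
Hence, for all but $o(n^3)$ live triples, the three zigzags meet the cell that contains $X$. Taking finer and finer grids, we see that in the limit almost every quadruple with $X\in\Omega$ has $X$ on all three curves.

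\emph{The fluxes at $X$ vanish.} Let $S\subset\Omega$ be a closed box, and apply \eqref{eq:noloss} to a partition that contains $S$. Then $M(S)$ is at least the number of live triples with $X\in S$, up to $o(n^3)$. The second term in the definition of $M$ yields
\begin{equation}\label{eq:frost}
\mu(S)\le C\,\fc\{\gamma:\gamma\text{ meets }S\}^{8/5}.
\end{equation}
By exhaustion, this also holds for open boxes in $\Omega$.

Suppose that the points with a positive flux have positive $\mu$-measure. By (S3), such points have two positive fluxes. Inequality \eqref{eq:frost} holds for each of the three types, so we may assume that these are the $\fa$-flux and the $\fb$-flux. By Fubini's theorem and (S1), there are curves $\alpha,\beta$ with $\mu(\alpha\cap\beta)>0$ and with no common flat level of $x_3$. On $\alpha\cap\beta\cap\Omega$, both $x_1$ and $x_2$ weakly increase as $x_3$ decreases.

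Cut this set by slabs of width $\eta$ normal to $x_3$, and let $S_j$ be the interiors of the bounding boxes of the pieces. A curve of type $3$ meets at most one $S_j$. So \eqref{eq:frost} gives $\sum_j\mu(S_j)^{5/8}\le C$. Planes normal to the axes are $\mu$-null, and $\mu(S_j)\le C\eta$. Therefore
\[
\mu(\alpha\cap\beta)\le\sum_j\mu(S_j)\le C\eta^{3/8}
\]
for every $\eta>0$, a contradiction.

\emph{The cylinders have no other common point in $\Omega$.} No point of any of the three curves is strictly larger than $X$ in both of that curve's monotone coordinates, or strictly smaller in both. This holds before the limit and is a closed condition.

Suppose that $p\in\Omega$ lies on all three cylinders and $p\ne X$. Then $X-p$ has at most one positive and at most one negative coordinate. By symmetry, assume that $X_1\ne p_1$ and $X_3=p_3$. Follow the projection of $\beta$ from $(p_1,p_3)$ toward $X_1$. It cannot leave the level $p_3$ before reaching $X_1$, so $\beta$ is flat at $p_3$.

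If $X_2\ne p_2$, then $\alpha$ is flat at $p_3$ for the same reason. By (S1), this happens for a null set of pairs. If $X_2=p_2$, then $\gamma$ is flat at $p_2$. For almost every pair $(\alpha,\gamma)$, the curve $\alpha$ has at most one point at each flat $x_2$-level of $\gamma$. So $p_3$ lies in a countable set determined by $(\alpha,\gamma)$, and almost no $\beta$ is flat there. Thus, almost surely, every common point of the cylinders in $\Omega$ equals $X$.
\end{proof}

\section{Ruling out concurrent systems}

In \S\ref{sec:flux} we study points of positive flux. In \S\ref{sec:gap} we find a region that curves of type $3$ avoid and curves of type $1$ cross. In \S\ref{sec:enter} we show that curves of types $1$ and $2$ enter this region at the same places. In \S\ref{sec:contra} we derive a contradiction and bound the number of nodes.

\begin{framed}
\begin{setup}
In this section we fix a concurrent system. We write $u=x_1$, $v=x_2$ and $t=1-x_3$, and we call $t$ the \emph{time}. Thus $v$ and $t$ weakly increase along $\alpha$, and $u$ and $t$ weakly increase along $\beta$. A bar denotes projection to the $(u,v)$-plane. In this plane, $\le$ is the coordinatewise order, and $\ll$ means strict inequality in both coordinates.
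\end{setup}
\end{framed}

A point $y$ of the open unit square is \textbf{below} $\gamma$ if $y\ll y'$ for some $y'\in\bar\gamma$. It is \textbf{above} $\gamma$ if $y\gg y'$ for some $y'\in\bar\gamma$. These are disjoint open conditions, and if neither holds then $y\in\bar\gamma$. Let $Z$ be the closure of the union of the projections $\bar\gamma$ over all $\gamma$ in the support of $\fc$.

The \textbf{track} of $(\alpha,\beta)$ is the intersection of their cylinders. At each time it takes its $u$-coordinate from $\beta$ and its $v$-coordinate from $\alpha$. It is connected over any time interval during which both curves are defined. We will often use the following consequence of (S2). For almost every triple, a connected piece of the track in $\Omega$ that starts below $\gamma$ and does not end below $\gamma$ contains $X(\alpha,\beta,\gamma)$.

\subsection{Points of positive flux}\label{sec:flux}

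\begin{lemma}\label{lem:reg}
\begin{enumerate}[label=(\roman*),itemsep=0em]
\item For almost every triple for which $X$ exists, none of the three curves is flat at a coordinate of $X$.
\item For almost every choice of two of the curves, each coordinate of $X$ has an atomless distribution as the third curve varies. Consequently, the same holds when one curve is fixed and two vary.
\end{enumerate}
\end{lemma}

\begin{proof}
For almost every choice of two curves, $X$ itself has no atoms, because an atom would be a point of positive flux.

Each coordinate is monotone for two of the three types. By (S1), two curves of those types almost surely share no flat level. So if $X$ lies at a flat level of one of them, it belongs to a countable set of points of the other. This proves (i). Given two curves, each coordinate is monotone for at least one of them. By (i), that coordinate determines $X$. This proves (ii).
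\end{proof}

\begin{lemma}\label{lem:funnel}
If $p\in\Omega$ has positive $\fa$-flux and positive $\fb$-flux, then $\bar p\notin Z$.
\end{lemma}

\begin{proof}
Let $f$ be the smaller of the two fluxes. By (S2), almost no $\bar\gamma$ passes through $\bar p$. Choose an open box $V\subseteq\Omega$ around $p$ such that the curves $\gamma$ that meet $V$ have measure less than $f/10$.

By (S1), almost no curve is flat at a coordinate of $p$. Hence there are $\eta,\eta'>0$ and sets $\cA,\cB$ of curves of types $1,2$ through $p$, each of measure at least $f/2$, with the following properties. The curves are defined and lie in $V$ at all times within $\eta$ of $t(p)$. At the times $t(p)\pm\eta$, we have $|v-v(p)|>\eta'$ on each $\alpha\in\cA$ and $|u-u(p)|>\eta'$ on each $\beta\in\cB$.

Suppose that $\bar p\in Z$. Then a positive measure of projections $\bar\gamma$ come within distance $\eta'$ of $\bar p$. Their cylinders meet all the tracks of $\cA\times\cB$ during this time interval. Fix a typical such $\gamma$, and write $X(\alpha,\beta)$ for $X(\alpha,\beta,\gamma)$. By Lemma~\ref{lem:reg}(ii), there is a point $(u_0,v_0)\in\bar\gamma$ such that $X(\alpha,\beta)$ has $u<u_0$, $v>v_0$ for half of $\cA\times\cB$, and $u>u_0$, $v<v_0$ for the other half.

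Choose $\alpha,\alpha'\in\cA$ and $\beta,\beta'\in\cB$ independently at random. With probability $1/2$, the points $X(\alpha,\beta)$ and $X(\alpha',\beta')$ lie on different sides of $(u_0,v_0)$. Compare both with $X(\alpha,\beta')$. It follows that $\alpha$ or $\beta'$ has points on both sides.

In the first case, since $v$ is monotone, $\alpha$ moves inside $V$ from $u>u_0$ to $u<u_0$. Apply (S5) to $V\cap\{|u-u_0|<\zeta\}$, divide by $2\zeta$, and let $\zeta\to0$. This shows that such curves $\alpha$ have measure at most $f/10$. So the first case has probability at most $1/5$. The second case has the same bound, with $v$ in place of $u$. Hence $1/2\le2/5$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:funnel}
For almost every $\alpha$, each point $p\in\alpha\cap\Omega$ with $\bar p\in Z$ has zero $\fb$-flux. The same holds with $\beta$ and $\fa$ in place of $\alpha$ and $\fb$.
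\end{corollary}

\begin{proof}
Suppose that $p$ has positive $\fb$-flux. By Lemma~\ref{lem:funnel}, it has zero $\fa$-flux. By (S3), it has positive $\fc$-flux. Then (S2) fails for a positive measure of pairs $(\beta,\gamma)$, which can happen only for a null set of curves $\alpha$.
\end{proof}

\subsection{Finding an empty rectangle}\label{sec:gap}

\begin{lemma}\label{lem:gap}
There are an open box $W\subseteq\Omega$, a compact time interval $J$, and sets $\cA,\cB$ of curves of types $1,2$, both of positive measure, such that the following hold.
\begin{enumerate}[label=(\roman*),itemsep=0em]
\item The curves of $\cA$ and $\cB$ are defined and lie in $W$ throughout $J$.
\item For almost every curve $\beta$ of type $2$, if $\beta$ meets $W$ at a time in $J$, then all points of $\beta$ at that time have $0<u<1$.
\item Almost every pair in $\cA\times\cB$ has two common points $z,z'$, at times in the interior of $J$, with $\bar z\in Z$ and $\bar z\ll\bar z'$. The open rectangle with corners $\bar z,\bar z'$ is disjoint from $Z$, and $z'$ is the last point of $\alpha$ at time $t(z')$.
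\end{enumerate}
\end{lemma}

\begin{proof}
Choose a typical triple $(\alpha_0,\beta_0,\gamma_0)$ from the supports for which $X_0=X(\alpha_0,\beta_0,\gamma_0)$ exists. Let $t_0$ be the time of $X_0$. For an atomless measure on a line, almost every point is approached by positive mass from both sides. Apply this, using Lemma~\ref{lem:reg}(ii), to a countable base of open sets of curves. We may then assume that every neighborhood of $\gamma_0$ contains curves $\gamma^\pm$ of the support whose crossing points $X^\pm$ with $(\alpha_0,\beta_0)$ are arbitrarily close to $X_0$ and satisfy $\bar X^-\ll\bar X_0\ll\bar X^+$.

The curve $\gamma_0$ is not flat at $v(X_0)$. So $\bar\gamma_0$ has points in the open square with $v>v(X_0)$, and points there with $v<v(X_0)$. Take $\gamma^\pm$ close enough to $\gamma_0$ to have such points too. Then a small open box $W$ around $X_0$ has the following property.
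\begin{quote}
$(\ast)$ For each $y\in\bar W$, the horizontal segments from $y$ to the lines $u=0$ and $u=1$ each meet a positive measure of projections $\bar\gamma$ inside the open square.
\end{quote}
Indeed, the first segment passes from above to below every curve near $\gamma^-$. The second passes from below to above every curve near $\gamma^+$.

Since $\alpha_0$ and $\beta_0$ are not flat at $t_0$, they lie in $W$ throughout some compact interval $J$ with $t_0$ in its interior. They are also not flat at $v(X_0)$ and $u(X_0)$ respectively. So the projection of their track is $\ll\bar X_0$ at the start of $J$ and $\gg\bar X_0$ at the end of $J$. Now choose new points $X^\pm$ much closer to $X_0$, and let $\cA,\cB$ be small neighborhoods of $\alpha_0,\beta_0$. Then (i) holds. Moreover, the track of every pair in $\cA\times\cB$ crosses a positive measure of cylinders during $J$ before $t_0$, and also during $J$ after $t_0$.

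Suppose that $\beta$ violates (ii) at some time. Then $\beta$ is flat at that time. For each $\alpha\in\cA$, the track at that time covers a segment as in $(\ast)$. By Lemma~\ref{lem:reg}(i), this happens only for a null set of curves $\beta$.

We turn to (iii). For $\alpha\in\cA$, let $s_\alpha$ be the essential supremum of the times $t(X(\alpha,\beta,\gamma))$ that are less than $t_0$, over all $\beta\in\cB$ and all $\gamma$. Define $s_\beta$ for $\beta\in\cB$ in the same way. By Lemma~\ref{lem:reg}(ii), every time interval $(s_\alpha-\eta,s_\alpha)$ contains a positive measure of these crossing points, and $v$ is not constant on $\alpha$ during it. In particular, the first point $p_\alpha$ of $\alpha$ at time $s_\alpha$ projects into $Z$. The corresponding statements hold for $\beta$ and $u$.

Take a typical pair with $s_\alpha\le s_\beta$; the other case is symmetric. Let $\lambda$ be the distribution of $t(X(\alpha,\beta,\gamma))$ as $\gamma$ varies. It is atomless and has no mass in $(s_\alpha,t_0)$. By Corollary~\ref{cor:funnel}, $p_\alpha\notin\beta$. Hence $\lambda$ has no mass in $(s_\alpha-\eta,t_0)$ for some $\eta>0$. Extend this to a maximal open interval $(t_1,t_2)$ without mass. Its endpoints lie in the interior of $J$.

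Crossing points accumulate at $t_1$ from the left and at $t_2$ from the right. Their limits $z$ and $z'$ lie on both curves and project into $Z$. On both curves, $z$ is the first point at time $t_1$, and $z'$ is the last point at time $t_2$. In between, $v$ increases on $\alpha$ just before $s_\alpha$, and $u$ increases on $\beta$ just before $s_\beta$. So $\bar z\ll\bar z'$. Finally, if $\bar\gamma$ meets the open rectangle, then the cylinder of $\gamma$ meets the track during $[t_1,t_2]$. Such curves form a null set, so the rectangle is disjoint from $Z$.
\end{proof}

\subsection{Entering the empty region}\label{sec:enter}

By countability, some fixed open square $S_0$ lies in the rectangle of Lemma~\ref{lem:gap}(iii) for a positive measure of pairs. Call a curve in the support of $\fc$ \emph{lower} if $S_0$ is above it, and \emph{upper} otherwise. Put
\[
\Lo=\{y\in\R^2:\ y\ll y'\text{ for some }y'\text{ on the projection of a lower curve}\}.
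\]
Let $L$ be the closure of $\Lo$. Define $U$ in the same way as $L$, using upper curves and $\gg$. Then $L$ is a closed down-set with interior $\Lo$, and $U$ is a closed up-set.

We record four consequences of these definitions.
\begin{itemize}[itemsep=0em]
\item No two points of $\partial L=L\setminus\Lo$ are related by $\ll$. So $\partial L$ is linearly ordered from upper left to lower right.
\item The horizontal and vertical segments in $\partial L$ and $\partial U$ lie at countably many levels. We call these levels \textbf{special}. By (S1), almost no curve is flat at a special level.
\item Inside the open unit square, $\partial L\subseteq Z\subseteq L\cup U$.
\item An open rectangle in the unit square that contains $S_0$ and avoids $Z$ also avoids $L\cup U$.
\end{itemize}

\begin{framed}
\begin{setup}
Let $O=\{p\in\Omega:\bar p\notin L\cup U\}$ and $D=\{p\in\Omega:\bar p\notin U\}$. An \textbf{arc} of $\alpha$ or $\beta$ is a maximal open subpath contained in $O$. Its \textbf{entry} is its initial limit point. We measure a set of arcs by integrating the number of its members on each curve.
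\end{setup}
\end{framed}

Almost no $\gamma$ meets $O$. By (S5), after discarding a null set of curves, $u$, $v$ and $t$ all weakly increase along every arc. Hence the terminal point of an arc never projects into $L$, and so it lies outside $D$. An entry that lies in $D$ projects into $\partial L$. The arcs that meet a given compact subset of $D$ have length bounded below, so they form a set of finite measure.

Call an arc \textbf{instantaneous} if $t$ is constant on it. Call an arc of a curve $\alpha\in\cA$ \textbf{good} if the following hold. Its entry $p$ lies in $D$ and has time in $J$. If the arc is instantaneous, then the last point of $\alpha$ at that time has $u>u(p)$.

\begin{lemma}\label{lem:good}
The good arcs have positive measure.
\end{lemma}

\begin{proof}
Take $\alpha,z,z'$ as in Lemma~\ref{lem:gap}(iii), with $S_0$ in the rectangle. Fix $s$ with $u(z)<s<u(z')$. Let $q$ be the last point of $\alpha$ before $z'$ with $u=s$. Then $v(z)\le v(q)\le v(z')$.

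We claim that $q\in O$. Otherwise $\bar q$ lies on the bottom side of the rectangle and in $L$, or on the top side and in $U$. In either case $v(q)$ is a special level at which $\alpha$ is flat, and this is excluded.

The arc through $q$ begins no earlier than $z$, because $\bar z\in Z$. So its entry $p$ lies in $W$ and has time in $J$. Since $\bar p\le\bar q$, we have $p\in D$. Suppose that the arc is instantaneous. Then the last point of $\alpha$ at its time comes after $q$ and no later than $z'$. That point has $u>s\ge u(p)$.
\end{proof}

\begin{lemma}\label{lem:couple}
There is a probability measure on pairs, each consisting of a good arc of a curve $\alpha$ and an arc of a curve $\beta$, with the following properties.
\begin{enumerate}[label=(\roman*),itemsep=0em]
\item The laws of $\alpha$ and $\beta$ are absolutely continuous with respect to $\fa$ and $\fb$.
\item The two arcs have the same entry.
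\item If $q$ lies on the first arc and $q'$ on the second, then $(u(q'),v(q))\notin L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (S4), the curves of types $1$ and $2$ define the same finite vector measure on $O$. So every bounded Borel $1$-form has the same total integral over the arcs of the two types. Apply this to $d\varphi$, where $\varphi$ is smooth with compact support in $D$. It follows that the entries of the two types have the same distribution in $D$.

Call an arc \emph{horizontal} if $v$ is constant on an initial part of it, and \emph{vertical} if $u$ is. For $\varphi\ge0$ as above and $\zeta>0$, consider the form
\[
\omega_\zeta=\varphi\cdot\zeta^{-1}\,\mathbf 1\big[(u-\zeta,v)\in L\big]\,du .
\]
An arc is monotone and its projection avoids $L$. So on an arc, the indicator is nonzero only while $u$ is within $\zeta$ of its initial value. As $\zeta\to0$, the part where it is nonzero shrinks to the entry $p$ or disappears.

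Consequently the integral of $\omega_\zeta$ over an arc lies between $0$ and $\max\varphi$, and its upper limit is at most $\varphi(p)$. It tends to $0$ on a vertical arc, and to $\varphi(p)$ on a horizontal arc. Only arcs that meet the support of $\varphi$ contribute, and these have finite measure. Let $\zeta\to0$. We find that, in $D$, the entry measure of the horizontal arcs of type $1$ is at most the entry measure of the non-vertical arcs of type $2$.

By Lemma~\ref{lem:good}, there is a set of good arcs of finite positive measure whose members are all horizontal or all non-horizontal. Disintegrate over the entry. In the first case, couple these arcs with non-vertical arcs of type $2$. In the second case, couple them with arbitrary arcs of type $2$. This gives (i) and (ii).

For (iii), put $y=(u(q'),v(q))$, so that $y\ge\bar p$. If the first arc is horizontal, then $u(q')>u(p)$, so $y$ dominates the projection of a point of that arc. If the second arc is vertical, then $v(q)>v(p)$, so $y$ dominates the projection of a point of the second arc. In the remaining case $y\gg\bar p\in\partial L$. In all cases $y\notin L$.
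\end{proof}

\subsection{The bound on the number of nodes}\label{sec:contra}

\begin{proposition}\label{prop:none}
There is no concurrent system.
\end{proposition}

\begin{proof}
Consider a coupled pair from Lemma~\ref{lem:couple}, with entry $p$ at time $\tau$. Let $P$ be the first point of $\alpha$ at time $\tau$. Let $Q$ be the last point of $\beta$ at time $\tau$. Call the pair \emph{returning} if the arc of $\beta$ is instantaneous, $Q=P$, and $\bar P\in L$.

\emph{Step 1: almost every returning pair has $(u(p),v(P))\in\Lo$.} We have $u(P)=u(Q)\ge u(p)$ and $v(P)\le v(p)$. Suppose that $u(P)=u(p)$. Then between $p$ and $Q$ the curve $\beta$ moves only in the $v$-direction. It rises along its arc and later descends through the same points of $O$, which is impossible. So $u(P)>u(p)$.

For $s$ slightly larger than $u(p)$, let $r_s$ be the first point of $\alpha$ after $P$ with $u=s$. It lies in $W$ and has $v(P)\le v(r_s)\le v(p)$. It is approached from larger values of $u$, so it is not in $O$. Also $\bar r_s\notin U$, because $U$ is a closed up-set that does not contain $\bar p$. Hence $\bar r_s\in L$.

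If some $r_s$ has $v>v(P)$, the claim follows. Otherwise $\alpha$ is flat at $v(P)$, so this level is not special. Then some $\bar r_s$ lies in $\Lo$, and the claim follows again.

\emph{Step 2: making the pairs uniform.} For almost every coupled pair there are a rational $\eta>0$ and further rational data with the following properties.
\begin{enumerate}[label=(\alph*),itemsep=0em]
\item All times within $3\eta$ of $\tau$ lie in $(0,1)$. At these times both curves are defined, with $0<v<1$ on $\alpha$ and $0<u<1$ on $\beta$. There are points $q,q'$ on the two arcs, of time at most $\tau+\eta$, and a rational point $y^*\notin L$ with $y^*\le(u(q'),v(q))$.
\item Either the arc of $\alpha$ lasts beyond time $\tau+\eta$, or there is a rational $s>u(p)$ such that $u>s$ on $\alpha$ during $(\tau,\tau+\eta]$.
\item If the pair is returning, there is a rational point $y_0\in\Lo$ with $(u(p),v(P))\le y_0$.
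\item If the pair is not returning, one of two things holds. Either the arc of $\beta$ lasts beyond time $\tau+\eta$, or there are rational boxes $V,V'$ such that $\alpha$ lies in $V$ during $[\tau-\eta,\tau)$, $\beta$ lies in $V'$ during $(\tau,\tau+\eta]$, and no point of $V\cap V'$ projects into $L$.
\end{enumerate}
Here (a) follows from Lemma~\ref{lem:gap}(i),(ii) and Lemma~\ref{lem:couple}(iii). Property (b) holds because the arc is good, and (c) is Step 1. Property (d) holds because $P$ and $Q$ are the one-sided limits of the two curves at time $\tau$.

There are only countably many possibilities for these data. We may therefore condition on an event of positive probability on which the alternatives and the rational data are all constant, and on which any two values of $\tau$ differ by less than $\eta$.

Now draw \emph{two independent} coupled pairs. Keep $\alpha$ from the first pair, with entry $p$ at time $\tau$. Keep $\beta$ from the second pair, with entry $p'$ at time $\tau'$. The law of $(\alpha,\beta)$ is absolutely continuous with respect to $\fa\times\fb$. The entries $p$ and $p'$ are independent and identically distributed.

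Put $\tau_0=\min(\tau,\tau')$. Let $y$ be the point of the track formed from the first points of $\alpha$ and $\beta$ at time $\tau_0$. Then
\begin{equation}\label{eq:y}
\bar y\le(u(p'),v(P))\le(u(p'),v(p)).
\end{equation}

\emph{Step 3: almost surely $\bar y\notin\Lo$.} Suppose that $\bar y\in\Lo$. Then $\bar y$ is below a positive measure of lower curves. By (a), the track stays in $\Omega$ until time $\tau_0+2\eta$, when its projection dominates $y^*\notin L$. So the track crosses these curves. By (S2) and Lemma~\ref{lem:reg}(ii), there is a point $x\in\alpha\cap\beta$ with $\bar x\in L$, whose time exceeds $\tau_0$ and differs from $\tau$ and $\tau'$.

The point $x$ lies on neither arc. If it were later than both entries, it would come after both arcs. Then $\bar x\ge y^*$, which contradicts $\bar x\in L$. So the time of $x$ lies strictly between $\tau$ and $\tau'$.

If $\tau<\tau'$, this contradicts (b). Either $x$ lies on the arc of $\alpha$, or $u(x)>s>u(p')\ge u(x)$. Thus $\bar y\notin\Lo$ almost surely on the event $\tau\le\tau'$, which has probability at least $1/2$. By (c) and \eqref{eq:y}, our pairs are therefore not returning. So (d) applies, and it excludes such a point $x$ when $\tau'<\tau$.

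\emph{Step 4: the contradiction.} Both $\bar p$ and $\bar p'$ lie on $\partial L$ and have the same law. So with probability at least $1/2$ we have $u(p')\le u(p)$ and $v(p)\le v(p')$. Assume this from now on. By \eqref{eq:y}, $\bar y\le\bar p$ and $\bar y\le\bar p'$. By Step 3, $\bar y\in\partial L$.

Let $\Sigma$ be the countable set consisting of the special levels and the atoms of the laws of $u(p)$ and $v(p)$. Almost surely, some coordinate of $\bar y$ lies in $\Sigma$. Indeed, if $\bar y$ differs from $\bar p$ or from $\bar p'$, it is joined to that point by a horizontal or vertical segment of $\partial L$. Otherwise $\bar p=\bar p'$, and this point is almost surely an atom.

Let $y_1$ be a point of the track at a time slightly before $\tau_0$. Then $\bar y_1\le\bar y$. If $\bar y_1\in\partial L$, then $\bar y_1$ and $\bar y$ share a coordinate that lies in $\Sigma$. In that case $\alpha$ or $\beta$ is flat at a level in $\Sigma$, which has probability zero by (S1). Hence $\bar y_1\in\Lo$, while $\bar y\notin\Lo$.

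Between $y_1$ and $y$, the track therefore crosses a positive measure of lower curves. By Lemma~\ref{lem:reg}(ii), almost all of these crossings occur strictly before $\tau_0$. So $\alpha$ and $\beta$ have common points at times increasing to $\tau_0$. It follows that their first points at time $\tau_0$ coincide, and both equal $y$.

If $\tau_0=\tau$, then $y$ is determined by the first coupled pair. It lies on $\alpha\cap\Omega$ and projects into $Z$. By Corollary~\ref{cor:funnel}, the independent curve $\beta$ passes through it with probability zero. The case $\tau_0=\tau'$ is symmetric. Thus an event of probability at least $1/2$ has probability zero, a contradiction.
\end{proof}

\begin{theorem}\label{thm:diagram}
There are constants $c>0$ and $C$ such that every zigzag diagram with $n$ zigzags has at most $Cn^{3-c}$ nodes.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:limit} and~\ref{prop:none}, there is $\theta\in(0,1)$ for which $N/\Phi_\theta$ is bounded over all diagrams and boxes. Apply this bound to a box that contains all the nodes, and take $c=\theta/5$.
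\end{proof}

\section{Bounding mergings and encoding nodes}\label{sec:apps}

We now return to Problem~\ref{prob}. The \textbf{line digraph} of a network has the links as vertices, with an arc from $e$ to $e'$ whenever $e$ ends where $e'$ starts. It is acyclic. For vertex sets $S,T$ of equal size $h$, an \textbf{$(S,T)$-linkage} is a set of $h$ vertex-disjoint directed paths from $S$ to $T$. A path system in the network is a linkage in the line digraph, from its first links to its last links.

\begin{proposition}\label{prop:two}
Let $H$ be an acyclic digraph that contains an $(S_1,T_1)$-linkage and an $(S_2,T_2)$-linkage, each of size at most $h$. Suppose that no arc can be deleted without destroying this property. Then $H$ has $O(h^{3-c})$ vertices of in-degree at least two.
\end{proposition}

\begin{proof}
Fix the two linkages, and call them red and blue. Every arc belongs to one of them.

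We first show that the red linkage is the only $(S_1,T_1)$-linkage. Another one would leave some vertex by a different arc than the red linkage does. By minimality, both of these arcs would be blue, which is impossible. In the same way, the blue linkage is unique.

The components of the intersection of the two linkages are directed paths, possibly single vertices. For each component $g$, create two nodes $g^-$ and $g^+$, and an edge $g^-\to g^+$ of color $3$. If $g'$ is the next component after $g$ on a red path, add an edge $g^+\to g'^-$ of color $2$. If it is the next component on a blue path, add such an edge of color $1$. The resulting digraph is acyclic.

It remains acyclic when the edges of color $1$ are reversed. To see this, split each vertex of $H$ into an arc of capacity one. A directed cycle, traversed backward, would give a cycle in the residual graph of the red flow. Augmenting along it would produce a second $(S_1,T_1)$-linkage. Likewise, the digraph remains acyclic when instead the edges of color $2$ are reversed.

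Topological orders of these three digraphs give coordinates $x_1,x_2,x_3$ on the nodes. Their increments have signs $(+,-,-)$, $(-,+,-)$ and $(+,+,-)$ along edges of colors $1$, $2$ and $3$ respectively. Reverse the edges of color $3$, so that all edges run from nodes $g^+$ to nodes $g^-$. Wherever a node lacks an edge of some color, attach a ray with the required signs. After a small generic perturbation, we have a zigzag diagram.

The rays correspond to the ends of red and blue paths. So there are at most $h$ zigzags of each of the types $1$ and $2$. There are at most $4h$ rays, and hence at most $2h$ zigzags of type $3$. Every vertex of in-degree two is the first vertex of a component $g$. The claim now follows from Theorem~\ref{thm:diagram}.
\end{proof}

The passage from two systems to $k$ systems is the one used in \cite{LSB}; see also \cite{TFR,Han}.

\begin{theorem}\label{thm:merge}
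Suppose that a network contains $k$ path systems, each of size at most $h$. Then it contains $k$ path systems with the same sources, sinks and sizes that merge at $O(h^{3-c}k^2)$ links.
\end{theorem}

\begin{proof}
Let $S_i$ and $T_i$ be the sets of first and last links of the $i$th system. Let $H$ be an arc-minimal subgraph of the line digraph that contains an $(S_i,T_i)$-linkage for every $i$. Each arc of $H$ is \emph{critical} for some $i$, meaning that it lies on every $(S_i,T_i)$-linkage in $H$. For $i<j$, choose an arc-minimal subgraph $H_{ij}\subseteq H$ that contains linkages for both $i$ and $j$.

Two arcs that enter the same vertex cannot be critical for the same index. If they are critical for $i$ and $j$, then both lie in $H_{ij}$. By Proposition~\ref{prop:two}, $H$ therefore has $\binom k2\cdot O(h^{3-c})$ vertices of in-degree at least two. Linkages chosen in $H$ can merge only at these vertices.
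\end{proof}

\begin{corollary}\label{cor:code}
Suppose that each of $k$ sinks of an acyclic network is joined to the source by $h$ link-disjoint paths. Over every sufficiently large field, there is a linear multicast code of rate $h$ with $O(h^{3-c}k^2)$ encoding nodes.
\end{corollary}

\begin{proof}
Apply the algebraic construction of \cite{KM} to the path systems of Theorem~\ref{thm:merge}. Each link that leaves the source carries a linear combination of the packets. Every other link on the chosen paths carries a linear combination of the links that immediately precede it on those paths.

The determinant at each sink is a nonzero polynomial in the coefficients, as one sees by routing along that sink's own paths. Over a large field we can therefore make all determinants and all coefficients nonzero. After rescaling the links in topological order, each link with a single predecessor copies that predecessor. So only the tails of merging links encode.
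\end{proof}

\section{Discussion}

Several questions remain. (i) What is the optimal exponent in Theorem~\ref{thm:diagram}? Our proof shows only that it is less than $3$. (ii) Can Proposition~\ref{prop:none} be made quantitative, so as to give an explicit value of $c$? The compactness step in Proposition~\ref{prop:limit} is the only ineffective part of the argument. (iii) In networks with cycles, the bound of \cite{LSB} also depends on the size of a minimum feedback link set. What is the correct joint dependence on this parameter and on $h$?

\appendix
\section{Weak limits of measures on curves}\label{app}

We collect the standard facts used in Proposition~\ref{prop:limit}; see \cite{Bil} for weak convergence. Curves carry the topology of uniform convergence, and the curves of each type form a closed set.

Parametrize each trace proportionally to arc length. Traces of length at most $\ell$ then lie in a compact set, by the Arzel\`a--Ascoli theorem. By Lemma~\ref{lem:coord}(i), the remaining traces have mass at most $C/\ell$. So the measures are tight, and Prokhorov's theorem provides convergent subsequences. Meeting a given closed set is a closed condition on a curve, and meeting a given open set is an open condition. The portmanteau theorem therefore applies to these events.

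Let $\varphi\ge0$ be continuous. The integral of $\varphi$ against the positive or negative variation of a coordinate is a lower semicontinuous function of the curve. Indeed, it is a supremum of continuous functions given by finite families of disjoint parameter intervals. The same holds for length in an open set. For a monotone coordinate $x_j$, the integral $\int\varphi\,dx_j$ is bounded and continuous, because the variation of $x_j$ is at most $1$. These facts give the integrability of length, (S1) and (S5).

For (S4), let $\omega$ be a smooth $1$-form, and consider curves of type $i$. Choose a smooth function $F$ such that $\omega-dF$ has no $dx_i$ term. Along a curve of finite length, $\int\omega$ equals the difference of the values of $F$ at the endpoints plus integrals against the two monotone coordinates. This expression is bounded and continuous on the whole space of curves of type $i$. Hence its integral converges under weak limits.

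\end{document}
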